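# Quantum Isotropization of the Universe during a General Inflationary Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wheeler-DeWitt equation of the diagonal class A Bianchi models is studied with the full curvature potential and with quantum scalar fields whose smooth potential is only required to satisfy $V\ge V_0e^{-6v|\phi|}$. For every solution with smooth, compactly supported data, it is proved that shear and curvature decay and that the probability distribution of the anisotropies converges. No semi-classical approximation is made. The result holds for $v^2<1/3$, the whole range of power-law inflation, in the models other than type IX, and for $v<1/3$ in type IX. Counterexamples show that both thresholds are sharp, endpoints included.

## 1. Introduction

The observed Universe is highly isotropic, while the generic approach to the initial singularity is not. Inflation is expected to connect the two regimes. Since it may begin before the geometry has become classical, one would like to know that it also isotropizes a quantum Universe, whatever the state and whatever field drives it.

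The classical problem is well understood. Wald [1] proved that a positive cosmological constant isotropizes every expanding Bianchi model, with a condition on the curvature in type IX. Kitada and Maeda [2] extended this to the exponential potentials of power-law inflation, and Rendall [3] treated other classes of potentials. For steeper exponentials isotropization generally fails [4].

On the quantum side, Cianfrani, Montani and Muccino [5] replaced the inflaton potential by a constant. By a saddle-point expansion they found that Gaussian packets of the Bianchi I Wheeler-DeWitt (WDW) equation freeze, and they expected the same for all scalar-field inflation. Curvature has been included in WKB or Born-Oppenheimer schemes, for small anisotropies [6,7], for the Taub model [8] and in a corner of the Bianchi IX potential [9]. A no-hair statement has been obtained for the Chern-Simons state [10], and a formal large-volume expansion is known without symmetry [11]. In all these works the acceleration comes from a cosmological constant. Explicit WDW solutions with an exponential potential are known in type I [12].

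In this work we prove isotropization for the exact WDW equation with a dynamical quantum inflaton. We allow any number of fields, the full curvature potential and states far from semi-classical. The inflaton potential needs only a lower bound, with no condition on its slope, convexity or growth. We then show that the admissible bound is optimal, so the expectation of [5] holds up to a precise threshold, which is lower for type IX.

## 2. Basic statements

In an invariant frame the spatial metric is $e^{2\alpha}\,\mathrm{diag}(e^{2\beta_1},e^{2\beta_2},e^{2\beta_3})$, with $\beta_{1,2}=\beta_+\pm\sqrt3\beta_-$ and $\beta_3=-2\beta_+$. The scalar fields $\phi$ take values in a complete connected Riemannian manifold, and $|\phi|$ is the distance from a base point. In the normalization of [5], the constraint is

$$-p_\alpha^2+p_+^2+p_-^2+|p_\phi|^2+e^{4\alpha}U(\beta)+e^{6\alpha}V(\phi)=0 .\tag{1}$$

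With $x_l=n_le^{2\beta_l}$, where $n_l\in\{0,\pm1\}$ fix the Bianchi type,

$$U=(x_1-x_2)^2+x_3^2-2x_3(x_1+x_2).$$

Outside type IX one can arrange $x_3\le0\le x_1,x_2$, so $U\ge0$. In type IX the minimum is $U(0)=-3$. We set $k=6$ in type IX and $k=0$ otherwise, so that $|U|\le U+k$.

The potential $V$ is smooth and obeys

$$V(\phi)\ge V_0\,e^{-6v|\phi|},\qquad V_0>0,\quad v\ge0 .\tag{2}$$

Our main hypothesis is

$$v^2<\tfrac13\quad(\text{types other than IX}),\qquad v<\tfrac13\quad(\text{type IX}).\tag{3}$$

For $V=V_0e^{-6v\phi}$ the flat classical attractor has scale factor $t^{1/(3v^2)}$, so $v^2<1/3$ is exactly the condition for power-law inflation. The case $v=0$ contains every potential with a positive lower bound.

## 3. Wheeler-DeWitt quantization

We use the orderings of [5], labelled by a real number $b$, and remove a factor $e^{3\alpha/2}$ from the wave function. With a prime for $\partial_\alpha$ and $M=e^{6\alpha}V$, the WDW equation reads

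$$\Psi''-\Delta_\beta\Psi-\Delta_\phi\Psi+(e^{4\alpha}U+M-b^2)\Psi=0 .\tag{4}$$

The Klein-Gordon density $\varrho=\mathrm{Re}(i\bar\Psi\Psi')$ has a conserved integral, the charge. Integrals are over $(\beta,\phi)$ at fixed $\alpha\ge0$, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$.

A *compact state* is a solution with smooth, compactly supported Cauchy data. Since (4) is a wave equation, such data give a unique global smooth solution, whose support spreads at most with unit speed.

To separate the frequencies we need a positive operator. Fix a smooth function $\chi\ge2$ with $\chi(s)=2$ for $s\le1$ and $\chi(s)=s$ for $s\ge3$. Define

$$h=ke^{4\alpha}+b^2+e^{2\alpha},\qquad m=h\,\chi(M/h)-ke^{4\alpha}-b^2 ,$$

$$A=-\Delta_\beta+e^{4\alpha}(U+k),\qquad L=\omega^2=A-\Delta_\phi+m .$$

The operators are defined by their closed quadratic forms. One has $h\le m\le C(M+h)$, and each $\alpha$-derivative of $m$ is bounded by a multiple of $m$. The operator $A$ acts only on $\beta$, and $L-A$ only on $\phi$. Hence $A$ commutes with $\omega$, and

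$$\omega\ge e^{\alpha},\qquad 0\le A\le\omega^2,\qquad 0\le A'\le4A .\tag{5}$$

The cut-off $\chi$ does not alter the late dynamics. If a compact state lies in $|\phi|\le r$ at $\alpha=0$, it lies in $|\phi|\le r+\alpha$ afterwards. On its support, (2) gives $h/M\le Ce^{6vr}e^{-\delta\alpha}$, where

$$\delta=\min(1,4-6v)\ \text{ if }k=0,\qquad \delta=\min(1,2-6v)\ \text{ if }k=6 .$$

Condition (3) implies $\delta>0$. For $\alpha\ge\alpha_1=C(1+vr)$ we then have $M\ge3h$ on the support, and there

$$\Psi''=-\omega^2\Psi,\qquad m\ge\tfrac23M,\qquad m'=6m\,[1+O(e^{-\delta\alpha})] .\tag{6}$$

We use the Newton-Wigner wave functions of the two frequency branches (compare [13]),

$$u_\pm=\tfrac12\left(\omega^{1/2}\Psi\pm i\omega^{-1/2}\Psi'\right).$$

The charge equals $\|u_+\|^2-\|u_-\|^2$. We write

$$\mathcal N=\|u_+\|^2+\|u_-\|^2,\qquad \langle X\rangle=\sum_\pm(u_\pm,Xu_\pm),\qquad \mu^\pm_\alpha(f)=(u_\pm,fu_\pm).$$

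Here $f(\beta)$ is real, bounded and Lipschitz, with norm $\|f\|_{\rm L}=\sup|f|+\mathrm{Lip}(f)$. The positive measures $\mu_\alpha^\pm$ are the distributions of the anisotropies in the two branches. Probabilities are obtained on dividing by $\mathcal N$.

The departure from isotropy is measured by

$$\Omega=A\,\omega^{-2},\qquad 0\le\Omega\le1 .$$

Its classical counterpart bounds $(p_+^2+p_-^2+e^{4\alpha}|U|)/p_\alpha^2$, which is the sum of the shear and curvature density parameters.

## 4. Quantum states at large volume

Two standard tools are adapted here: energies corrected by a term $\mathrm{Re}\,\bar\Psi\Psi'$ (see e.g. [14]), and adiabatic decoupling of frequencies [15]. Unless stated otherwise, constants may depend on the state, but not on $\alpha$ or $f$.

### 4.1 Decay of the wave function

Let $w>0$ be a locally Lipschitz weight with $w'=-\nu w$ for a constant $\nu$, and $|\nabla w|\le Cw$. For a compact state, put

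$$T=\int w|\Psi'|^2,\qquad S=\int w|\nabla_\beta\Psi|^2,\qquad P=\int w|\nabla_\phi\Psi|^2,\qquad Q=\int we^{4\alpha}(U+k)|\Psi|^2,$$

$$E=T+S+P+Q+\int wm|\Psi|^2,\qquad D=\mathrm{Re}\int w\bar\Psi\Psi' .$$

For $\alpha\ge\alpha_1$, integration by parts gives

$$E'=-\nu E+4Q+\int wm'|\Psi|^2-2\,\mathrm{Re}\int\bar\Psi'\,\nabla w\cdot\nabla\Psi .$$

Using (6), this becomes

$$E'=(6-\nu)E-6(T+S+P)-2Q-2\,\mathrm{Re}\int\bar\Psi'\,\nabla w\cdot\nabla\Psi+O(e^{-\delta\alpha})E .\tag{7}$$

Similarly $D'=2T-E-\nu D-\mathrm{Re}\int\bar\Psi\,\nabla w\cdot\nabla\Psi$. Since $m\ge e^{2\alpha}$,

$$D'=2T-E+O(e^{-\alpha})E,\qquad |D|\le e^{-\alpha}E .\tag{8}$$

**Lemma 1.** *Assume (2) and $\delta>0$, and let $\kappa=3(1-v^2)$. Every compact state satisfies*

$$\|\Psi\|^2+\|\omega^{-1}\Psi'\|^2\le Ce^{-\kappa\alpha}.\tag{9}$$

*Proof.* Take $w=e^{-6\alpha+6v|\phi|}$, so that $\nu=6$. The term containing $\nabla w$ in (7) is at most $12v\sqrt{TP}\le6v^2T+6P$. Hence $E'\le-2\kappa T+Ce^{-\delta\alpha}E$. Adding $\kappa D'$ cancels $T$, and for large $\alpha$

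$$(E+\kappa D)'\le(-\kappa+Ce^{-\delta\alpha})(E+\kappa D).$$

Thus $E\le Ce^{-\kappa\alpha}$. By (2) and (6), $wm\ge2V_0/3$ on the support. Therefore $\|\Psi\|^2+\|m^{-1/2}\Psi'\|^2\le CE$. Finally, $\omega^2\ge m$ implies $\omega^{-2}\le m^{-1}$. ∎

The weight was built from the lower bound (2), not from $V$. This is why no derivative of $V$ appears.

### 4.2 Separation of frequencies

Let $\mathcal H_s$ be the space with norm $\|\omega^s\psi\|$. The form domain $\mathcal H_1$ does not depend on $\alpha$. By interpolation and duality, neither does $\mathcal H_s$ for $|s|\le1$.

Write $X\in\eta\,\mathcal C(s,t)$ if $\|\omega^{-s}X\omega^{-t}\|\le C\eta$, with $C$ independent of $\alpha$. Then $\mathcal C(s,t)\,\mathcal C(-t,t')\subset\mathcal C(s,t')$. All $\alpha$-derivatives of $L$ lie in $\mathcal C(1,1)$.

**Lemma 2.** *There is a self-adjoint operator $R(\alpha)$ with*

$$\omega R+R\omega=\omega',\qquad R,\,R'\in\mathcal C(\theta,-\theta)\quad\text{for }|\theta|<1 .\tag{10}$$

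*Moreover, with $\eta=\|f\|_{\rm L}e^{-\alpha}$,*

$$[R,f]\in\eta\,\mathcal C(\theta,-\theta),\qquad \|\omega^{1/2}f\omega^{-1/2}-f\|\le C\eta .\tag{11}$$

*Proof.* Let $0<p<1$ and $G_\lambda=(L+\lambda^2)^{-1}$. By the spectral theorem, both

$$\int_0^\infty\tau^{2p-1}\|\omega^pe^{-\tau\omega}\psi\|^2d\tau\qquad\text{and}\qquad\int_0^\infty\lambda^{3-2p}\|\omega^pG_\lambda\psi\|^2d\lambda$$

are constant multiples of $\|\psi\|^2$. Using these for $p$ and $1-p$ in the Cauchy-Schwarz inequality gives two facts.

(a) If $X\in\mathcal C(s,t)$, the unique solution of $\omega Y+Y\omega=X$ is
$$Y=\int_0^\infty e^{-\tau\omega}Xe^{-\tau\omega}d\tau\ \in\ \mathcal C(s-p,\,t-1+p).$$

(b) If $X_\lambda\in\mathcal C(1,1)$ uniformly in $\lambda$, then
$$\int_0^\infty\lambda^2G_\lambda X_\lambda G_\lambda\,d\lambda\ \in\ \mathcal C(p,1-p).$$

Let $\partial$ denote either $d/d\alpha$, in which case put $\eta=1$, or the commutator $[\,\cdot\,,f]$. Both obey the Leibniz rule. Multiplication by $f$ preserves $\mathcal H_s$ for $|s|\le1$, and

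$$(\psi,[L,f]\psi_1)=(\nabla\psi,\psi_1\nabla f)-(\psi\nabla f,\nabla\psi_1),\qquad [L',f]=0 .$$

By (5), in both cases $\partial L$ and $\partial L'$ lie in $\eta\,\mathcal C(1,1)$. From $\omega=\frac2\pi\int_0^\infty(1-\lambda^2G_\lambda)d\lambda$ we get

$$\partial\omega=\frac2\pi\int_0^\infty\lambda^2G_\lambda\,\partial L\,G_\lambda\,d\lambda ,$$

$$\partial\omega'=\frac2\pi\int_0^\infty\lambda^2G_\lambda\left(\partial L'-L'G_\lambda\,\partial L-\partial L\,G_\lambda L'\right)G_\lambda\,d\lambda .$$

Since $G_\lambda\in\mathcal C(-1,-1)$ uniformly, (b) gives $\partial\omega,\,\partial\omega'\in\eta\,\mathcal C(p,1-p)$ for all $0<p<1$.

Now (a) defines $R$ and gives $R\in\mathcal C(\theta,-\theta)$. Next,

$$\omega\,\partial R+\partial R\,\omega=\partial\omega'-\partial\omega\,R-R\,\partial\omega\ \in\ \eta\,\mathcal C(p,1-p),$$

so (a) gives $\partial R\in\eta\,\mathcal C(\theta,-\theta)$. The same identities, written for difference quotients, show that the $\alpha$-derivatives exist in these norms.

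Finally, $Y=[\omega^{1/2},f]$ solves $\omega^{1/2}Y+Y\omega^{1/2}=[\omega,f]\in\eta\,\mathcal C(\frac14,\frac34)$. Apply (a) with $\omega^{1/2}$ in place of $\omega$ and $p=\frac12$. This gives $Y\in\eta\,\mathcal C(0,\frac12)$, which is the last claim. ∎

For a compact state and $\alpha\ge\alpha_1$, define

$$a_\pm=\tfrac12\left[\Psi\pm i\omega^{-1}(\Psi'+R\Psi)\right],\qquad z_\pm=\omega^{1/2}a_\pm .$$

By Lemma 2, $\omega a_\pm\in\mathcal H_{1/2}$, and $a_\pm$ is continuously differentiable in $\mathcal H_{1/2}$. This justifies the computations below. Using (6) and $(\omega^{-1})'=-R\omega^{-1}-\omega^{-1}R$, we find

$$a_\pm'=\mp i\omega a_\pm-Ra_\pm+\omega^{-1}F_\pm,\qquad F_\pm=\pm\tfrac i2(R'-R^2)\Psi .\tag{12}$$

We also have $z_++z_-=u_++u_-=\omega^{1/2}\Psi$ and, by (10),

$$\|\omega(z_\pm-u_\pm)\|+\|\omega^{1/2}F_\pm\|\le C\|\omega^{1/2}\Psi\| .\tag{13}$$

In the derivative of $\|z_\pm\|^2=(a_\pm,\omega a_\pm)$, the terms containing $R$ cancel the one containing $\omega'$. What remains is

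$$\left|\frac{d}{d\alpha}\|z_\pm\|^2\right|=2\,|\mathrm{Re}(a_\pm,F_\pm)|\le Ce^{-\alpha}\left(\|z_+\|^2+\|z_-\|^2\right).$$

The constants in this estimate and in (13) do not depend on the state. Enlarge $\alpha_1$, if necessary, by a state-independent amount. Gronwall's inequality and (13) then show that $\|u_\pm\|^2$ have limits $\mathcal N_\pm$, and that

$$C^{-1}\mathcal N(\alpha_1)\le\mathcal N(\alpha)\le C\,\mathcal N(\alpha_1)\qquad(\alpha\ge\alpha_1),\tag{14}$$

with $C$ independent of the state.

## 5. Quasi-isotropization mechanism

**Theorem 1.** *Assume (2) and (3), and let $\sigma=1-3v^2>0$. For every real $b$ and every non-zero compact state, the following hold as $\alpha\to\infty$.*

*i) The norms $\|u_\pm\|^2$ converge to $\mathcal N_\pm$, with $0<\mathcal N_++\mathcal N_-<\infty$.*

*ii) Shear and curvature decay:*
$$\langle\Omega^{1/3}\rangle\le Ce^{-2\sigma\alpha/3}.$$
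*In particular, the probability that $\Omega>Ke^{-2\sigma\alpha}$ is at most $CK^{-1/3}$, for every $K>0$.*

*iii) The anisotropies freeze. There are positive measures $\mu^\pm$ on the $\beta$-plane, of mass $\mathcal N_\pm$, such that*
$$|\mu_\alpha^\pm(f)-\mu^\pm(f)|+\left|\int f\varrho-\mu^+(f)+\mu^-(f)\right|\le C\|f\|_{\rm L}\,e^{-2\sigma\alpha/3}.$$

The rate $e^{-2\sigma\alpha}$ is the one at which the curvature parameter decays on the classical power-law attractor. Statement i) was proved in Section 4.2. In proving the other two we drop the index $\pm$.

### 5.1 Shear and curvature

We first show that the anisotropy energy $A$ grows at most like $e^{4\alpha}$. For $\varepsilon>0$ let $g=A(1+\varepsilon A)^{-1}$. This operator commutes with $\omega$. It is bounded and continuously differentiable in $\alpha$ on $\mathcal H_0$ and $\mathcal H_1$, hence on $\mathcal H_s$ for $|s|\le1$. By (5),

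$$g'=(1+\varepsilon A)^{-1}A'(1+\varepsilon A)^{-1}\le4g,\qquad g\le\omega^2 .$$

Let $y=(a,g\omega a)$. Equations (10) and (12) give

$$y'=(a,Z\omega a)+2\,\mathrm{Re}(ga,F),\qquad Z=g'+[g,R].$$

Differentiating $[g,\omega]=0$ yields $[g,\omega']=\omega g'-g'\omega$. Therefore

$$\omega Z+Z\omega=\omega g'+g'\omega+[g,\omega']=2\omega g' .$$

Solve this equation by fact (a), and put $a_\tau=\omega e^{-\tau\omega}a$. Then

$$(a,Z\omega a)=2\int_0^\infty(a_\tau,g'a_\tau)\,d\tau\le8\int_0^\infty(a_\tau,ga_\tau)\,d\tau=4y .$$

For the source term, $g^2\omega^{-1}\le g\omega$, (13) and (14) give

$$|(ga,F)|\le\|g\omega^{-1/2}a\|\,\|\omega^{1/2}F\|\le C\sqrt y .$$

Thus $y'\le4y+C\sqrt y$. Both this constant and the initial bound $y(\alpha_1)\le\|\omega^{3/2}a(\alpha_1)\|^2$ are independent of $\varepsilon$. Integrating, letting $\varepsilon\to0$ and using (13), we obtain

$$\|A^{1/2}z\|^2+\langle A\rangle\le Ce^{4\alpha}.\tag{15}$$

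On the other hand, Lemma 1 and the definitions of $u$ and $a$ give

$$\|a\|^2+\langle\omega^{-1}\rangle\le Ce^{-\kappa\alpha}.\tag{16}$$

Hölder's inequality in the joint spectral measure of $A$ and $\omega$ now gives

$$\langle\Omega^{1/3}\rangle\le\langle A\rangle^{1/3}\langle\omega^{-1}\rangle^{2/3}\le Ce^{(4-2\kappa)\alpha/3}.$$

Since $\kappa=2+\sigma$, this is the first claim of ii). The second follows from Markov's inequality and (14).

### 5.2 Freezing of the anisotropies

Let $J=\mathrm{Re}(\omega a,fa)=\mathrm{Re}(z,\omega^{1/2}f\omega^{-1/2}z)$. By (11), (13) and (14),

$$|J-\mu_\alpha(f)|\le C\|f\|_{\rm L}e^{-\alpha}.\tag{17}$$

Differentiating $J$ with (10) and (12) gives

$$J'=\mp\,\mathrm{Im}(\nabla_\beta a,\,a\nabla f)+\mathrm{Re}(\omega a,[R,f]a)+\mathrm{Re}(F,fa)+\mathrm{Re}(a,\omega f\omega^{-1}F).$$

The second term is at most $C\|f\|_{\rm L}e^{-\alpha}$, by (11) with $\theta=-\frac12$. The last two are at most $C\|f\|_{\rm L}\|a\|\|\Psi\|\le C\|f\|_{\rm L}e^{-\alpha}$, because $\|\omega f\omega^{-1}\|\le C\|f\|_{\rm L}$.

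For the first term, use $A\le\omega^2$ and Hölder's inequality:

$$\|\nabla_\beta a\|^2\le(z,A\omega^{-1}z)\le(z,A^{2/3}\omega^{-1/3}z)\le\|A^{1/2}z\|^{4/3}\|a\|^{2/3}.$$

By (15) and (16), $\|\nabla_\beta a\|\,\|a\|\le Ce^{-2\sigma\alpha/3}$. Hence

$$|J'|\le C\|f\|_{\rm L}\,e^{-2\sigma\alpha/3}.$$

Together with (17), this shows that $\mu_\alpha^\pm$ is Cauchy in the bounded-Lipschitz distance, at the stated rate. Probability measures on a complete separable metric space are complete in this distance [16]. After normalization, the limit is therefore a positive measure of mass $\mathcal N_\pm$ (it is zero if $\mathcal N_\pm=0$).

Finally, (11) gives

$$\int f\varrho=\mathrm{Re}\left(\omega^{1/2}f\omega^{-1/2}(u_++u_-),\,u_+-u_-\right)=\mu_\alpha^+(f)-\mu_\alpha^-(f)+O(\|f\|_{\rm L}e^{-\alpha}).$$

This completes the proof of Theorem 1. ∎

### 5.3 States with tails

The operators $\Omega$ and $f$ are bounded. Hence the convergence of $\|u_\pm\|$, the decay $\langle\Omega\rangle\to0$ and the weak convergence of $\mu_\alpha^\pm$ pass to limits of compact states in the norm $\sup_\alpha\mathcal N^{1/2}$, the supremum being over all late times. This covers two further classes.

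First, if $\inf V>0$, take $v=0$. Then $\alpha_1$ does not depend on the state. By (14) and density, *all* data at $\alpha_1$ with finite $\mathcal N$ are covered, type IX included.

Second, let $U\ge0$ and put

$$\mathcal E_1=\int\left[|\Psi'|^2+|\nabla\Psi|^2+(1+e^{4\alpha}U+M)|\Psi|^2\right].$$

One has $\mathcal E_1'\le C\mathcal E_1$ and $\mathcal N\le Ce^{2\alpha}\mathcal E_1$. Since $\alpha_1\le C(1+r)$, inequality (14) gives $\sup_{\alpha\ge0}\mathcal N\le Ce^{Cr}\mathcal E_1(0)$ for compact states starting in $|\phi|\le r$, with $C$ independent of the state.

Suppose now that the initial energy density is integrable against $e^{K|\phi|}$ for every $K$. Split the data, by a partition of unity, into pieces supported in $n-1\le|\phi|\le n+1$. Each piece is a limit in energy of compact data with $r=n+2$, and the resulting bounds are summable in $n$. Such data are therefore covered. They include Gaussian Cauchy data in flat field space, if $V$ grows at most exponentially.

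## 6. Breakdown of the mechanism

We now take a single field with $V=V_0e^{-6v\phi}$, which satisfies (2). The class (2) grows with $v$, so a counterexample at an endpoint of (3) excludes every larger value as well.

### 6.1 Bianchi II model

**Theorem 2.** *Let $U=e^{-8\beta_+}$ and $1/\sqrt3\le v<2/3$. Every compact state satisfies*

$$\int_0^\infty\left(\int e^{-5\beta_+}|\varrho|\right)^2d\alpha<\infty .\tag{18}$$

*If its charge is non-zero, the $\beta$-distribution of $\varrho$ does not converge as in Theorem 1 iii).*

*Proof.* Here $\delta>0$, so Section 4.1 applies. The vector field $\partial_\alpha+\frac12\partial_++v^{-1}\partial_\phi$ annihilates both $e^{4\alpha}U$ and $M$. Hence

$$\Xi=\Psi'+\tfrac12\partial_+\Psi+v^{-1}\partial_\phi\Psi$$

is again a compact state, and $\|\Xi\|$ is bounded by Lemma 1.

Choose $w=e^{-2\alpha-\beta_+}$ in (7). On the support $|\beta_+|\le\alpha+C$, so $\int w|\Xi|^2\le Ce^{-\alpha}$. With $X=\mathrm{Re}\int w\bar\Psi'\partial_+\Psi$, equation (7) gives

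$$E'\le4E-6T-6P-2Q+2X+Ce^{-\delta\alpha}E .$$

Since $6v^2\ge2$,

$$6P=6v^2\int w\left|\Xi-\Psi'-\tfrac12\partial_+\Psi\right|^2\ge2T+2X-Ce^{-\alpha/2}\sqrt E .$$

Combining these two inequalities with (8), we get

$$(E+4D)'\le-2Q+Ce^{-\alpha/2}\sqrt E+Ce^{-\delta\alpha}E .$$

Thus $E$ is bounded and $Q$ is integrable in $\alpha$. Now $Q=\int e^{2\alpha-9\beta_+}|\Psi|^2$ and $T=\int e^{-2\alpha-\beta_+}|\Psi'|^2$, so

$$\int e^{-5\beta_+}|\varrho|\le\sqrt{QT}.$$

This proves (18). By (18), a limiting measure would vanish on every compactly supported $f$, and hence be zero. But its total mass would have to equal the charge. ∎

### 6.2 Bianchi IX model

The following is a negative-energy argument of a kind familiar from nonlinear wave equations [17].

**Theorem 3.** *For type IX with $b=0$ and $v\ge1/3$, there are compact states with $\mathcal N\ge ce^{2\alpha}$ at late times, for some $c>0$. Thus Theorem 1 i) fails.*

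*Proof.* Put $W=e^{4\alpha}U+M$ and $\gamma=1/(3v)\le1$. Then $(\partial_\alpha+\gamma\partial_\phi)W=4W$. Consider

$$\mathcal E=\int\left[|\Psi'|^2+|\nabla\Psi|^2+2\gamma\,\mathrm{Re}(\bar\Psi'\partial_\phi\Psi)+W|\Psi|^2\right].$$

The derivative terms have a non-negative sum because $\gamma\le1$. Equation (4) therefore gives

$$\mathcal E'=\int(W'+\gamma\partial_\phi W)|\Psi|^2=4\int W|\Psi|^2\le4\mathcal E .$$

Choose data at $\alpha_0$ with $\Psi'=0$ and a fixed non-zero profile for $\Psi$, supported where $U\le-2$. Translate the profile in $\phi$ until $M\le e^{4\alpha_0}$ on its support. Then

$$\mathcal E(\alpha_0)\le\|\nabla\Psi\|^2-e^{4\alpha_0}\|\Psi\|^2,$$

which is negative for large $\alpha_0$. It follows that $\mathcal E\le-c_1e^{4\alpha}$ afterwards, with $c_1>0$.

But $\mathcal E\ge-3e^{4\alpha}\|\Psi\|^2$, so $\|\Psi\|^2\ge c_1/3$. Since $\omega^2\ge h\ge e^{4\alpha}$, we conclude that

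$$\mathcal N\ge\tfrac12\|\omega^{1/2}\Psi\|^2\ge\tfrac16c_1e^{2\alpha}.\qquad∎$$

## 7. Concluding Remarks

We have treated the geometry and the inflaton on the same quantum footing, and have found that:

i) a lower bound on the potential suffices for the frequency branches to decouple, for shear and curvature to decay, and for the anisotropies to freeze;

ii) outside type IX this holds in the whole range of power-law inflation, and freezing fails at its boundary, already in type II;

iii) in type IX the statement for all compact states holds for $v<1/3$ and fails at $v=1/3$.

The bound for type IX is the range of the first paper in [2]. Classically it can be enlarged by restricting the initial data. A compactly supported wave function, however, contains arbitrarily large momenta, and for $v\ge1/3$ its support can keep meeting the region where the total potential is negative.

The proof of Theorem 1 uses only that $U$ is smooth and bounded below on a complete manifold. It therefore also covers the non-diagonal Bianchi IX model, where the anisotropies range over $SL(3,\mathbb R)/SO(3)$ and the momentum constraints select the rotation-invariant solutions.

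The results describe the wave function at large volume and assign no probability to recollapse. They do not cover potentials with zeros, where inflation ends, or the approach to the singularity. The main open step is to include the spatial gradients of a generic cosmology.

## References

[1] R. M. Wald, Phys. Rev. D **28**, 2118 (1983).

[2] Y. Kitada and K. Maeda, Phys. Rev. D **45**, 1416 (1992); Class. Quantum Grav. **10**, 703 (1993).

[3] A. D. Rendall, arXiv:gr-qc/0403070; arXiv:gr-qc/0501072.

[4] A. A. Coley, J. Ibáñez and R. J. van den Hoogen, J. Math. Phys. **38**, 5256 (1997).

[5] F. Cianfrani, G. Montani and M. Muccino, arXiv:1010.5090.

[6] M. V. Battisti, R. Belvedere and G. Montani, EPL **86**, 69001 (2009).

[7] V. D'Alelio and G. Montani, arXiv:2610.28436.

[8] M. De Angelis and G. Montani, arXiv:2002.08687.

[9] R. Chiovoloni, G. Montani and V. Cascioli, arXiv:2005.05337.

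[10] S. Alexander and K. Blakey, arXiv:2608.07467.

[11] T. Chakraborty, J. Chakravarty, V. Godet, P. Paul and S. Raju, arXiv:2303.16315.

[12] J. Socorro, O. E. Núñez and R. Hernández-Jiménez, arXiv:1904.00807.

[13] R. M. Wald, arXiv:gr-qc/9305024; A. Higuchi and R. M. Wald, arXiv:gr-qc/9407038.

[14] H. Ringström, Commun. Math. Phys. **290**, 155 (2009).

[15] G. Nenciu, Commun. Math. Phys. **152**, 479 (1993); C. Gérard and M. Wrochna, Commun. Math. Phys. **325**, 713 (2014).

[16] R. M. Dudley, *Real Analysis and Probability* (Cambridge University Press, 2002), Sections 11.3 and 11.5.

[17] H. A. Levine, Trans. Amer. Math. Soc. **192**, 1 (1974).
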